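\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\ord{\operatorname{ord}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}

\begin{document}
\title[Primitive divisors on twisted Fermat cubics]{A short proof of the
primitive divisor theorem for twists of the Fermat cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Everest, Ingram and Stevens proved that if $m$ is cube-free and $R$ is a
rational point of infinite order on $u^3+v^3=m$, then the denominator of
$nR$ has a primitive divisor for every $n>1$. We give a short proof which
needs no Thue equations and no machine computation.
\end{abstract}

\maketitle

\section{Statement of the Theorem}\label{intro}

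Fix a non-zero cube-free integer $m$, and consider the elliptic curve
\begin{equation}\label{curve}
C:\quad U^3+V^3=mW^3
\end{equation}
with origin $(-1,1,0)$. Negation on $C$ interchanges $U$ and $V$. Given a
point $R\in C(\Q)$ of infinite order, choose integer coordinates
$$
nR=(U_n,V_n,W_n),\qquad \gcd(U_n,V_n,W_n)=1,
$$
for each $n\ge1$. They are unique up to a common sign. No $W_n$ vanishes,
because the origin is the only rational point with $W=0$. Our purpose is to
give a simple proof of the following result.

\begin{theorem}[Everest, Ingram and Stevens~\cite{eis}]\label{main}
For every non-zero cube-free integer $m$, every $R\in C(\Q)$ of infinite
order and every $n>1$, the integer $W_n$ has a primitive divisor.
\end{theorem}

\begin{definition}
In a sequence $A=(A_n)_{n\ge1}$ of non-zero integers, a \emph{primitive
divisor} of $A_n$ is a divisor $d>1$ which is coprime to each of
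$A_1,\dots,A_{n-1}$. The \emph{Zsigmondy bound} $Z(A)$ is the supremum of
the indices of the terms without one, or $0$ if there are no such terms.
\end{definition}

Thus the theorem says that $Z(W)\le1$ for $W=(W_n)$. Equality holds whenever
$R$ is an integral point of the affine curve. For instance, $m=7$ and
$R=(2,-1,1)$ give $|W_n|=1,3,38,183,\dots$.

Section~\ref{context} describes earlier work and states the two propositions
on which the argument rests. The proof itself is in
Sections~\ref{local}--\ref{two}.

\section{Primitive divisor theorems}\label{context}

The subject begins with Bang~\cite{bang} and Zsigmondy~\cite{zsig}, who
obtained the bound $6$ for the sequences $a^n-b^n$ with $a>b>0$ coprime. For
Lucas sequences the bound is $12$ when the roots are real, by
Carmichael~\cite{carm}, and $30$ in general, by Bilu, Hanrot and
Voutier~\cite{bhv}. The last result needs transcendence theory and extensive
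computation. The earlier ones are elementary, because the terms of those
sequences are easy to bound from below. We shall see that $W$ shares this
advantage.

\subsection{Elliptic curves}
Silverman~\cite{silabc} showed that the Zsigmondy bound is finite for the
denominators of the multiples of a non-torsion point on a Weierstrass curve.
Everest, McLaren and Ward~\cite{emw} and Ingram~\cite{ingram} found explicit
uniform bounds in certain families.

The proof of Theorem~\ref{main} in~\cite{eis} takes place on the curve
$Y^2=X^3-432m^2$. It distinguishes four minimal models, establishes an
auxiliary primitive divisor theorem for the numerators of the
$X$-coordinates, and applies height estimates of J\k{e}drzejak~\cite{jed}.
This gives $Z(W)\le14$, once a list of curves with $m\le290$ has been
checked. The indices $3\le n\le14$ are then reduced to Thue equations, one
of them irreducible of degree $20$, and the index $2$ to finding the
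$\{2,3\}$-integral points on $36$ elliptic curves. Both tasks are carried
out by computer. The theorem is used in~\cite{eps} and~\cite{rey} to study
primes and perfect powers in $W$. We have not found another proof in the
literature.

\subsection{Comparison with the earlier proof}
We keep the strategy of~\cite{silabc,emw,eis}: a term with no primitive
divisor divides a product of earlier terms, and the canonical height shows
that it is too large to do so. What changes is the way size is measured. The
error terms in~\cite{eis} are multiples of $\log m$, and they have to be
absorbed by a lower bound of about $\frac1{27}\log m$ for the canonical
height. This cannot be done when $n$ is small. We work instead with the
triple
$$
(U^3,\,V^3,\,-mW^3).
$$
Doubling acts on this triple by a symmetric formula in which $m$ does not
appear. The error terms become absolute constants, and they are small enough
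to deal with all $m$ and all $n\ge3$ together. The auxiliary theorem on
numerators is not needed, and we do not reprove it.

The individual tools are not new. The duplication formula, the $3$-isogeny
in Section~\ref{local} and the lower bound for a difference of cubes are
classical. The ease of Diophantine approximation on $C$ is already remarked
on in~\cite[\S1]{eis}, in connection with integral points. The telescoping
argument for heights is Tate's, and uniform height estimates for families of
twists such as~\eqref{curve} go back to Silverman~\cite{silthue}. The local
properties of $W$ found in Section~\ref{local} were proved case by case
in~\cite[\S3]{eps}, where it is also noted that a formal group could be
used.

\subsection{The structure of the proof}
Throughout, $p$ and $q$ denote primes. Theorem~\ref{main} comes from
comparing the next two statements.

\begin{proposition}\label{divides}
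If $n>1$ and $W_n$ has no primitive divisor, then $W_n$ divides
$\prod_{q\mid n}\bigl(qW_{n/q}\bigr)$.
\end{proposition}

\begin{proposition}\label{growth}
There is a real number $\lambda\ge8/3$, depending on $R$, such that
$$
\lambda^{2n^2/3}\le|mW_n^3|\le3\lambda^{n^2}\qquad\text{for all }n\ge1.
$$
\end{proposition}

Besides the group law, their proofs use three textbook facts.

\begin{enumerate}
\item[(A)] A morphism of elliptic curves which takes origin to origin is a
homomorphism \cite[III.4.8]{aec}.

\item[(B)] Let $E/\Q_p$ be given by a minimal Weierstrass equation in which
the coefficient $a_1$ of $xy$ is zero. The points reducing to the origin
form a subgroup $E_1(\Q_p)$. In terms of $z=-x/y\in p\Z_p$, addition on this
subgroup is given by a power series over $\Z_p$ of the form
$$
z+z'+(\text{terms of degree at least }3)
$$
\cite[IV.1, VII.2.1, VII.2.2]{aec}.

\item[(C)] Let $f\in\Q(C)$ be a non-constant even function, and put
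$h(r/s)=\log\max\{|r|,|s|\}$ for coprime integers $r,s$. The limit of
$4^{-j}h(f(2^jP))$ as $j\to\infty$ exists for every $P\in C(\Q)$. It is a
fixed multiple of the canonical height of $P$, so it is multiplied by $n^2$
when $P$ is replaced by $nP$ \cite[VIII.9.1, VIII.9.3]{aec}.
\end{enumerate}

\section{Local arithmetic}\label{local}

From now on, rational points of $C$ are written with integer coordinates
satisfying $\gcd(U,V,W)=1$. Then
\begin{equation}\label{coprime}
U,\ V\text{ and }mW\text{ are pairwise coprime.}
\end{equation}
Indeed, by~\eqref{curve}, a prime $p$ dividing two of them divides both $U$
and $V$. So $p^3\mid mW^3$, and since $m$ is cube-free, $p$ divides $W$ as
well.

\begin{proof}[Proof of Proposition~\ref{divides}]
The elliptic curve
$$
E:\quad y^2+my=x^3
$$
has discriminant $-27m^4$. This is divisible by no twelfth power of a prime,
so the equation is minimal at every prime. Substitution shows that
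$$
\phi(U,V,W)=(-UVW,\,-U^3,\,W^3)
$$
defines a morphism $C\to E$ taking the origin to $(0,1,0)$. By~(A), it is a
homomorphism. By~\eqref{coprime}, the point $\phi(kR)$ lies in $E_1(\Q_p)$
exactly when $p\mid W_k$, and in that case its parameter
$$
z_k=-V_kW_k/U_k^2\quad\text{satisfies}\quad\ord_p(z_k)=\ord_p(W_k).
$$

Let $p\mid W_n$. As $E_1(\Q_p)$ is a group, the indices of the terms
divisible by $p$ are the multiples of a single integer $r$. Thus $r\mid n$,
and $r<n$ because $p$ is not a primitive divisor. Choose a prime $q$
dividing $n/r$ and put $k=n/q$, so that $p\mid W_k$. By~(B) and induction on
$j$,
$$
z_{jk}\equiv jz_k\pmod{z_k^3\Z_p}\qquad(j\ge1).
$$
Take $j=q$. Since $\ord_p(qz_k)\le1+\ord_p(z_k)<3\ord_p(z_k)$, we obtain
$$
\ord_p(W_n)=\ord_p(qW_{n/q}).
$$
Every prime $p$ dividing $W_n$ has such a $q$, and the proposition follows.
\end{proof}

\section{The proof that $Z(W)\le2$}\label{global}

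\subsection{Preliminaries}
Let $P=(U,V,W)\in C(\Q)$ have infinite order. Put
$$
(a,b,c)=(U^3,V^3,-mW^3),\qquad H(P)=\max\{|a|,|b|,|c|\},
$$
so that $a+b+c=0$ and $H(-P)=H(P)$.

\begin{lemma}\label{gap}
We have $H(P)\ge8$, $\ |a-b|\ge7$ and $|c|\ge\frac74H(P)^{2/3}$.
\end{lemma}

\begin{proof}
The points with $UVW=0$ are flexes, so they are killed by $3$, and those
with $U=V$ are killed by $2$. Hence $|U|$ and $|V|$ are distinct positive
integers. The larger of them, $M$ say, is at least $2$. So $H(P)\ge8$ and
$$
|a\pm b|\ge M^3-(M-1)^3=M^2+M(M-1)+(M-1)^2\ge\tfrac74M^2\ge7.
$$
This proves the second claim, and also the third if $H(P)=M^3$. Otherwise
$|c|=H(P)\ge2H(P)^{2/3}$.
\end{proof}

\begin{lemma}\label{double}
The coprime coordinates of $-2P$ are
\begin{equation}\label{dup}
\frac1g\bigl(U(b-c),\ V(c-a),\ W(a-b)\bigr),\qquad\text{where }g\in\{1,3\}.
\end{equation}
Moreover,
\begin{equation}\label{ratio}
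\frac1{27}\le\frac{H(2P)}{H(P)^4}\le2.
\end{equation}
\end{lemma}

\begin{proof}
The differences $b-c$, $c-a$, $a-b$ have sum zero and are not all zero, so
they are not all equal. As $UVW\ne0$, the triple in~\eqref{dup} therefore
defines a projective point other than $P$. The identities
\begin{align*}
a(b-c)+b(c-a)+c(a-b)&=0,\\
a(b-c)^3+b(c-a)^3+c(a-b)^3&=(a+b+c)(a-b)(b-c)(c-a)
\end{align*}
show that this point lies on the tangent at $P$ and on $C$. So it is $-2P$.

Let $g$ be the greatest common divisor of $U(b-c)$, $V(c-a)$ and $W(a-b)$.
We have $U(b-c)\equiv U^4\pmod V$ and $V(c-a)\equiv-V^4\pmod U$, so $g$ is
coprime to $UV$ by~\eqref{coprime}. Hence $g$ divides
$(b-c)+2(c-a)=-3U^3$, and therefore $g\mid3$.

It follows from~\eqref{dup} that
$$
g^3H(2P)=\max\bigl\{|a(b-c)^3|,\ |b(c-a)^3|,\ |c(a-b)^3|\bigr\}.
$$
The right side is homogeneous of degree $4$, and it is unchanged if $a,b,c$
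are permuted or all negated. To find its ratio to $H(P)^4$, we may thus take
$(a,b,c)=(1-t,t,-1)$ with $0\le t\le\frac12$. The three products become
$$
(1-t)(1+t)^3,\qquad-t(2-t)^3,\qquad-(1-2t)^3.
$$
Their sum is zero and only the first is positive, so the first has the
largest absolute value. It equals $1+t(2-2t^2-t^3)$, which lies between $1$
and $2$. Since $1\le g^3\le27$, this gives~\eqref{ratio}.
\end{proof}

\subsection{Proof of Proposition~\ref{growth}}
The function $f=ab/c^2$ on $C$ is even and non-constant.
By~\eqref{coprime}, we have $h(f(P))=\log\max\{|ab|,c^2\}$. Since $a+b+c=0$,
either $|c|\ge H(P)/2$, or both $|a|$ and $|b|$ exceed $H(P)/2$. So
$h(f(P))$ differs from $2\log H(P)$ by at most $\log4$. By~(C), the limit
$$
\ell(P)=\lim_{j\to\infty}4^{-j}\log H(2^jP)
$$
exists and satisfies $\ell(nP)=n^2\ell(P)$. Now
$$
\ell(P)-\log H(P)=\sum_{j\ge0}\frac1{4^{j+1}}
\log\frac{H(2^{j+1}P)}{H(2^jP)^4},
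$$
and the weights add up to $\frac13$. Hence~\eqref{ratio} gives
\begin{equation}\label{compare}
\tfrac13H(P)\le e^{\ell(P)}\le2^{1/3}H(P).
\end{equation}

Put $\lambda=e^{\ell(R)}$. By~\eqref{compare} and Lemma~\ref{gap},
$\lambda\ge8/3$. Applying the same two results to $P=nR$, and noting that
$2^{2/9}<\frac74$, we find
$$
\lambda^{2n^2/3}\le2^{2/9}H(nR)^{2/3}\le|mW_n^3|\le H(nR)\le3\lambda^{n^2},
$$
as required.\hfill\qed

\subsection{Proof that $Z(W)\le2$}
Suppose that $n\ge3$ and that $W_n$ has no primitive divisor.
Propositions~\ref{divides} and~\ref{growth} give
$$
\lambda^{2n^2/3}\le|mW_n^3|\le\prod_{q\mid n}\bigl(q^3|mW_{n/q}^3|\bigr)
\le\prod_{q\mid n}\bigl(3q^3\lambda^{n^2/q^2}\bigr).
$$
We have $3k^3<5^k$ for every integer $k\ge2$, by induction from $24<25$.
Also $\sum_{q\mid n}q\le\prod_{q\mid n}q\le n$. Therefore
\begin{equation}\label{key}
\lambda^{s(n)}<5^n,\qquad\text{where}\quad
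s(n)=n^2\Bigl(\frac23-\sum_{q\mid n}\frac1{q^2}\Bigr).
\end{equation}

We claim that $s(n)\ge5n/3$. First, $s(3)=5$ and $s(6)=11$. Next, if $n\ge4$
is a prime power, then $s(n)\ge5n^2/12\ge5n/3$. All remaining $n$ are at
least $10$, and
$$
\sum_q\frac1{q^2}<\frac14+\sum_{k\ge1}\frac1{(2k+1)^2-1}=\frac12
$$
gives $s(n)>n^2/6\ge5n/3$. This proves the claim.

So~\eqref{key} implies $\lambda^5<125$. This is a contradiction, because
$\lambda^5\ge(8/3)^5=32768/243>134$.\hfill\qed

\section{The case $n=2$}\label{two}

By~\eqref{dup} and Lemma~\ref{gap}, applied to $P=R$,
$$
|W_2|=\frac{|a-b|}{g}\,|W_1|\ge\frac73\,|W_1|.
$$
Thus $W_2$ does not divide $2W_1$, and Proposition~\ref{divides} shows that
$W_2$ has a primitive divisor. Together with Section~\ref{global}, this
proves Theorem~\ref{main}.\hfill\qed

\end{document}
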